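\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{\Large\bfseries An Elementary Proof of the Failure of the Beurling-Type Theorem in Weighted Bergman Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.2cm}
\begin{center}
\begin{minipage}{14cm}\small
\noindent\textbf{Abstract}\quad
Lin, Xu and Yu proved that, whenever $\alpha>1$, the weighted Bergman space
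$A^2_\alpha$ has a finite zero-based invariant subspace whose extremal
function has an extraneous zero. We give a short proof of this theorem with
explicit zero sets, namely the zeros in the unit disk of the polynomials
$1+z+\lambda_Nz^N(1-z)$. The proof uses only Taylor coefficients, Montel's
theorem and a sign argument for a three-term recurrence.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020).}\quad
Primary 47A15; Secondary 30H20, 46E22.

\medskip
\noindent\textbf{Keywords.}\quad
Weighted Bergman space, wandering subspace, extraneous zero, three-term
recurrence.
\end{minipage}
\end{center}

\section{Introduction}\label{sec:introduction}

Consider a bounded Hilbert space operator $T$ and a closed subspace
$\mathcal M$ with $T\mathcal M\subset\mathcal M$. Write $[\mathcal E]_T$ for
the smallest closed $T$-invariant subspace containing a set $\mathcal E$. Then
$\mathcal M$ is said to have the wandering subspace property when
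\[
 \mathcal M=[\mathcal M\ominus T\mathcal M]_T .
\]
If all closed invariant subspaces have this property, one says that $T$
satisfies the Beurling-type theorem. The model case is the shift $T_zf=zf$ on
the Hardy space $H^2$ of the unit disk $\D$, treated by Beurling \cite{B}.

We are concerned with $T_z$ on the weighted Bergman space $A^2_\alpha$,
$\alpha>-1$. This is the space of holomorphic functions on $\D$ for which
\[
 \|f\|_\alpha^2=\frac{\alpha+1}{\pi}\int_\D|f(z)|^2(1-|z|^2)^\alpha\,dx\,dy
\]
is finite. Here the Beurling-type theorem was obtained by Aleman, Richter and
Sundberg \cite{ARS} for $\alpha=0$, and by Shimorin \cite{Shimorin} for
$-1<\alpha\le1$.

Counterexamples for larger $\alpha$ come from the zero-based invariant subspaces
\[
 I_A=\{f\in A^2_\alpha:f|_A=0\},
\]
where $A\subset\D\setminus\{0\}$ is finite. Denote the reproducing kernel of
$I_A$ by $K_A$. If $K_A(\cdot,0)$ has an extraneous zero, that is, a zero in
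$\D\setminus A$, then $I_A$ lacks the wandering subspace property. Hedenmalm
and Zhu \cite{HZ} found such zeros for $\alpha>4$, and Hedenmalm and Perdomo
\cite{HP} reached all $\alpha>\alpha_0\approx1.04$. Shimorin
\cite{Shimorin2001} conjectured that the Beurling-type theorem fails for all
$\alpha>1$. Lin, Xu and Yu recently settled the conjecture in the following
form.

\begin{theorem}[{\cite[Theorem~1.1]{LXY}}]\label{thm:main}
Let $\alpha>1$. There are a finite set $A\subset\D\setminus\{0\}$ and a point
$c\in\D\setminus A$ with $K_A(c,0)=0$. For this set, $I_A$ does not have the
wandering subspace property.
\end{theorem}

Their proof places a periodic set of zeros on two lines in a strip. It computes
a limit of reproducing kernels from a weighted Paley--Wiener theorem and a
family of constrained minimum problems. It then locates complex zeros of the
denominator of the Fourier transform of the limit, finds a sign change by
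residues, and truncates the zero set. Xu and Yu \cite{XY} later used this
result to treat the powers of $T_z$. We are not aware of another proof.

In this paper we derive Theorem~\ref{thm:main} from the following explicit
statement. Put $w_n=\|z^n\|_\alpha^2$.

\begin{theorem}\label{thm:explicit}
Let $\alpha>1$ and $w_2<\tau<w_1$. For even $N\ge2$, set
\begin{equation}\label{eq:pN}
 \lambda_N=\sqrt{\tau/w_N},\qquad
 p_N(z)=1+z+\lambda_Nz^N(1-z),\qquad
 A_N=\{a\in\D:p_N(a)=0\}.
\end{equation}
Then $A_N$ has no real points, and $K_{A_N}(\cdot,0)$ is real on $(-1,1)$. For
all sufficiently large even $N$, this function takes a negative value in
$(0,1)$.
\end{theorem}

Combining Theorem~\ref{thm:main} with the result of \cite{Shimorin} quoted
above, one recovers the exact range found in \cite{LXY}.

\begin{corollary}\label{cor:range}
The shift on $A^2_\alpha$ satisfies the Beurling-type theorem precisely when
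$-1<\alpha\le1$.
\end{corollary}

The idea of the proof is as follows. For a fixed polynomial $u$,
\begin{equation}\label{eq:form}
 \|p_Nu\|_\alpha^2\longrightarrow
 \|(1+z)u\|_\alpha^2+\tau\|(1-z)u\|_{H^2}^2\qquad(N\to\infty).
\end{equation}
In the Taylor coefficients $u_k$ of $u$, the right side is a tridiagonal
quadratic form with off-diagonal entries $w_k-\tau$, $k\ge1$. Our choice of
$\tau$ makes the first of these entries positive and all the others negative.
As a result, the minimizer with $u_0=1$ has $u_k<0$ for every $k\ge1$. When
$\alpha>1$ these coefficients stay away from zero, so $u(x)\to-\infty$ as
$x\uparrow1$.

Several ingredients have precedents. From \cite{LXY} we take the plan of
letting the zeros approach the boundary at a rate that adds a boundary term to
the norm, and of looking for a sign change on the real axis. Boundary terms of
this kind are analogous to the ``strange term'' of Cioranescu and Murat
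\cite{CM}. The construction closest to \eqref{eq:pN} is due to Lin, Lu and Zu
\cite{LLZ}. In their work on spectral synthesis they use the zeros of
$v+z^n/\sqrt{w_n}+\delta$, with $v$ a polynomial and $\delta$ a small constant,
and obtain an $H^2$ bound for limits of quotients by these polynomials.
Tridiagonal matrices were applied to zeros of optimal polynomial approximants
in \cite{BKLSS}, and our sign argument is a form of the classical discrete
maximum principle. What we add is the pair of factors $1+z$, $1-z$ and the
choice of $\tau$, which reduce the theorem to a single recurrence. The proof of
Theorems~\ref{thm:main} and~\ref{thm:explicit} uses no result from these papers.

Section~\ref{sec:preliminaries} recalls standard facts.
In Section~\ref{sec:zeros} we pass to the limit in the extremal functions of
$I_{A_N}$ and obtain the recurrence. Section~\ref{sec:sign} determines the sign
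of its solution, and Section~\ref{sec:proof} deduces the two theorems.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Taylor coefficients}

Write $\widehat f(n)$ for the $n$th Taylor coefficient of $f$ at the origin.
Integration in polar coordinates gives (see \cite[Chapter~1]{HKZ})
\[
 \langle f,g\rangle_\alpha
 =\sum_{n\ge0}w_n\widehat f(n)\overline{\widehat g(n)},
 \qquad
 w_n=\frac{\Gamma(\alpha+2)\,n!}{\Gamma(n+\alpha+2)} .
\]
Thus $1=w_0>w_1>w_2>\cdots$, and
\begin{equation}\label{eq:weights}
 \frac{w_{n+1}}{w_n}=\frac{n+1}{n+\alpha+2}\longrightarrow1,
 \qquad
 w_n\asymp(n+1)^{-\alpha-1}.
\end{equation}
Bounded subsets of $A^2_\alpha$ are uniformly bounded on compact subsets of
$\D$. Constants denoted by $C$, and those implied by $\asymp$, depend only on
$\alpha$ and $\tau$.

\subsection{Extremal functions of zero-based subspaces}

Let $A\subset\D\setminus\{0\}$ be finite. The polynomial $\prod_{a\in A}(z-a)$
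lies in $I_A$ and vanishes only on $A$. Hence $K_A(0,0)>0$, and we may define
the extremal function
\[
 F_A=K_A(\cdot,0)/K_A(0,0).
\]

\begin{lemma}\label{lem:extremal}
The function $F_A$ has the following properties.
\begin{enumerate}[(i)]
\item It spans $I_A\ominus zI_A$, and it is the unique element of least norm in
$\{f\in I_A:f(0)=1\}$.
\item If $A$ is symmetric about $\R$, its Taylor coefficients are real.
\item If it vanishes at some $c\in\D\setminus A$, then
$[I_A\ominus zI_A]_{T_z}\ne I_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:weights}, $f/z\in A^2_\alpha$ whenever $f\in A^2_\alpha$ and
$f(0)=0$. As $0\notin A$, it follows that $zI_A=\{f\in I_A:f(0)=0\}$, which is
the orthogonal complement of $F_A$ in $I_A$. In particular, if $f\in I_A$ and
$f(0)=1$, then $\|f\|_\alpha^2=\|F_A\|_\alpha^2+\|f-F_A\|_\alpha^2$. This proves
(i). In (ii), the function $\overline{F_A(\bar z)}$ solves the same minimum
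problem, so it equals $F_A$. In (iii), every element of $[F_A]_{T_z}$ vanishes
at $c$, whereas $\prod_{a\in A}(z-a)$ does not.
\end{proof}

\section{Polynomial zeros and the limit of the extremal functions}\label{sec:zeros}

From now on $\alpha>1$ and $\tau\in(w_2,w_1)$ are fixed, and $N\ge2$ is even.
By \eqref{eq:pN} and \eqref{eq:weights},
\begin{equation}\label{eq:lambda}
 \lambda_N\asymp N^{(\alpha+1)/2},
 \qquad
 \lambda_N^2w_{N+k}\longrightarrow\tau\quad\text{for each fixed }k\ge0 .
\end{equation}
In particular, $p_N\to1+z$ locally uniformly in $\D$.

\subsection{The zero sets}

\begin{lemma}\label{lem:pN}
The polynomials $p_N$ have the following properties.
\begin{enumerate}[(i)]
\item Their zeros in $\D$ are nonreal and simple.
\item $\|p_N\|_\alpha\le2$.
\item If $r_N=1-1/N$ and $m_N=\min_{|z|=r_N}|p_N(z)|$, then $m_N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $N$ is even, $p_N>0$ on $(-1,1)$. At a multiple zero $z\in\D$, the
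function $p_N(z)/(1-z)$ and its derivative both vanish, so
\[
 \frac{1+z}{1-z}+\lambda_Nz^N=0,
 \qquad
 \frac{2}{(1-z)^2}+N\lambda_Nz^{N-1}=0 .
\]
Eliminating $\lambda_N$ gives $Nz^2+2z-N=0$. The roots of this equation are
real, so there is no multiple zero in $\D$.

(ii) We have
$\|p_N\|_\alpha^2=w_0+w_1+\lambda_N^2(w_N+w_{N+1})\le2+2\tau\le4$.

(iii) On the circle $|z|=r_N$ we have $|z|^N\ge1/4$ and $|1-z|\ge1/N$. Hence
$m_N\ge\lambda_N/(4N)-2$, which tends to infinity by \eqref{eq:lambda}, because
$\alpha>1$.
\end{proof}

\subsection{The limiting recurrence}

Write $F_N=F_{A_N}$. The set $A_N$ is symmetric about $\R$, and
$p_N\in I_{A_N}$ with $p_N(0)=1$. By Lemmas~\ref{lem:extremal}
and~\ref{lem:pN}, $F_N$ has real coefficients and
\begin{equation}\label{eq:FN}
 F_N(0)=1,\qquad \|F_N\|_\alpha\le2,\qquad
 \langle F_N,z^kp_N\rangle_\alpha=0\quad(k\ge1).
\end{equation}

\begin{proposition}\label{prop:limit}
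Every subsequence of $(F_N)$ has a further subsequence converging locally
uniformly in $\D$ to a function $(1+z)u(z)$, where $u(z)=\sum_{k\ge0}u_kz^k$ has
real coefficients and $u_0=1$. The differences $d_k=u_k-u_{k-1}$ tend to zero
and satisfy
\begin{equation}\label{eq:recurrence}
 (\tau-w_{k+1})d_{k+1}=(\tau-w_k)d_k+2(w_k+w_{k+1})u_k,\qquad k\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The coefficients of fixed index.}
By \eqref{eq:FN} and Montel's theorem, we may pass to a subsequence along which
$F_N$ converges locally uniformly. All limits in $N$ below are taken along it.
Write the limit as $(1+z)u$. Then $u$ is holomorphic in $\D$, has real
coefficients, and $u_0=1$. Since the zeros of $p_N$ in $\D$ are simple,
\[
 g_N=F_N/p_N
\]
is holomorphic in $\D$. Since $p_N$ converges to $1+z$, which has no zeros in
$\D$, we have $g_N\to u$ locally uniformly. Therefore
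\begin{equation}\label{eq:low}
 \widehat g_N(k)\to u_k\quad(k\ge0),\qquad
 \widehat F_N(k)\to u_k+u_{k-1}\quad(k\ge1).
\end{equation}

\medskip
\noindent\emph{Step 2: The coefficients of index $N+k$.}
Let $M_N(f)$ be the $L^2$ mean of $f$ over the circle $|z|=r_N$. By Parseval's
identity, \eqref{eq:FN} and \eqref{eq:weights},
\[
 M_N(F_N)^2=\sum_{n\ge0}|\widehat F_N(n)|^2r_N^{2n}
 \le4\sup_{n\ge0}\frac{r_N^{2n}}{w_n}
 \le C\sup_{n\ge0}\,(n+1)^{\alpha+1}e^{-2n/N}
 \le CN^{\alpha+1}.
\]
Thus $M_N(F_N)\le C\lambda_N$. For fixed $k\ge0$ we have $r_N^{N+k}\to1/e$, so
Lemma~\ref{lem:pN}(iii) gives
\[
 |\widehat g_N(N+k)|\le\frac{M_N(g_N)}{r_N^{N+k}}
 \le\frac{C\lambda_N}{m_Nr_N^{N+k}}=o(\lambda_N).
\]
For $k\ge1$, comparison of coefficients in $F_N=p_Ng_N$ yields
\[
 \widehat F_N(N+k)=\widehat g_N(N+k)+\widehat g_N(N+k-1)
 +\lambda_N\bigl(\widehat g_N(k)-\widehat g_N(k-1)\bigr).
\]
Dividing by $\lambda_N$ and using \eqref{eq:low}, we obtain
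\begin{equation}\label{eq:high}
 \widehat F_N(N+k)/\lambda_N\longrightarrow d_k\qquad(k\ge1).
\end{equation}

\medskip
\noindent\emph{Step 3: Passage to the limit in \eqref{eq:FN}.}
For every $L\ge1$, \eqref{eq:lambda} and \eqref{eq:high} give
\[
 \tau\sum_{k=1}^Ld_k^2
 =\lim_N\sum_{k=1}^Lw_{N+k}\widehat F_N(N+k)^2\le4 .
\]
Hence $d_k\to0$. For $k\ge1$, the relation $\langle F_N,z^kp_N\rangle_\alpha=0$
reads
\[
 w_k\widehat F_N(k)+w_{k+1}\widehat F_N(k+1)
 +\lambda_Nw_{N+k}\widehat F_N(N+k)
 -\lambda_Nw_{N+k+1}\widehat F_N(N+k+1)=0 .
\]
By \eqref{eq:lambda}, \eqref{eq:low} and \eqref{eq:high}, its limit is
\[
 w_k(u_k+u_{k-1})+w_{k+1}(u_{k+1}+u_k)+\tau d_k-\tau d_{k+1}=0 .
\]
Substituting $u_{k-1}=u_k-d_k$ and $u_{k+1}=u_k+d_{k+1}$ gives
\eqref{eq:recurrence}.
\end{proof}

\section{The sign change of the limit function}\label{sec:sign}

\begin{proposition}\label{prop:sign}
Let $(u_k)_{k\ge0}$ be a real sequence with $u_0=1$. Assume that the differences
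$d_k=u_k-u_{k-1}$ tend to zero and satisfy \eqref{eq:recurrence}. Then there is
$\delta>0$ such that $u_k\le-\delta$ for all $k\ge1$.
\end{proposition}

\begin{proof}
Put $s_k=(\tau-w_k)d_k$ and $q_k=2(w_k+w_{k+1})>0$. The hypotheses give
\begin{equation}\label{eq:s}
 s_{k+1}=s_k+q_ku_k\quad(k\ge1),\qquad s_k\to0 .
\end{equation}
For $k\ge2$ we have $\tau-w_k\ge\tau-w_2>0$, so $s_k$ and $d_k$ have the same
sign.

\medskip
\noindent\emph{Step 1: $u_k<0$ for every $k\ge1$.}
Otherwise, let $k\ge1$ be the first index with $u_k\ge0$. If $k\ge2$, then
$d_k>0$, and so $s_{k+1}\ge s_k>0$. If $k=1$, then $\tau<w_1$ gives
\[
 s_2=(\tau-w_1)(u_1-1)+2(w_1+w_2)u_1=(w_1-\tau)+(\tau+w_1+2w_2)u_1>0 .
\]
In either case $u_k\ge0$ and $s_{k+1}>0$. These two inequalities imply
$u_{k+1}>u_k\ge0$, and then $s_{k+2}>s_{k+1}$ by \eqref{eq:s}. By induction,
$0<s_{k+1}<s_{k+2}<\cdots$, contrary to $s_j\to0$.

\medskip
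\noindent\emph{Step 2: $u_k$ stays away from zero.}
By Step~1 and \eqref{eq:s},
\[
 s_k=\sum_{j\ge k}q_j|u_j|>0 .
\]
Hence $|u_{k-1}|-|u_k|=d_k>0$ for $k\ge2$, so the sequence $(|u_k|)_{k\ge1}$ is
decreasing. Using this and \eqref{eq:weights}, we find for $k\ge2$ that
\[
 |u_{k-1}|-|u_k|=\frac{s_k}{\tau-w_k}
 \le\frac{|u_k|}{\tau-w_2}\sum_{j\ge k}q_j
 \le Ck^{-\alpha}|u_k| .
\]
Therefore, for all $k\ge1$,
\[
 |u_k|\ge|u_1|\prod_{j=2}^\infty\bigl(1+Cj^{-\alpha}\bigr)^{-1}=:\delta,
\]
and $\delta>0$ because $\alpha>1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We saw in Section~\ref{sec:zeros} that $A_N$ has no real points and that $F_N$,
a positive multiple of $K_{A_N}(\cdot,0)$, has real coefficients. Suppose that
$F_N\ge0$ on $(0,1)$ for infinitely many even $N$. Applied to these indices,
Proposition~\ref{prop:limit} yields a function $u$ with $u\ge0$ on $(0,1)$. But
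Proposition~\ref{prop:sign} shows that
\[
 u(x)\le1-\frac{\delta x}{1-x},\qquad 0<x<1,
\]
and the right side is negative for $x$ near $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A=A_N$ with $N$ even and large. This is a finite subset of
$\D\setminus\R$. By Theorem~\ref{thm:explicit}, the function $K_A(\cdot,0)$ is
real on $[0,1)$ and negative at some point of $(0,1)$, while $K_A(0,0)>0$. It
therefore vanishes at some $c\in(0,1)$, and $c\notin A$ because $c$ is real. By
Lemma~\ref{lem:extremal}(iii), $I_A$ does not have the wandering subspace
property.
\end{proof}

\begin{remark}
The hypothesis $\alpha>1$ enters in exactly two places. It gives
$\lambda_N/N\to\infty$ in Lemma~\ref{lem:pN}(iii), and it gives
$\sum_kk^{-\alpha}<\infty$ in Proposition~\ref{prop:sign}. Since the proof uses
compactness, it does not say how large $N$ must be.
\end{remark}

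\end{document}
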